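\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title[Theta divisors on \'etale Galois covers]{Semistable vector bundles acquire theta divisors on all large \'etale Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semistable vector bundle of rank $r$ and integral slope on a smooth projective curve need not have a theta divisor. We prove that its pullback to any \'etale Galois cover of degree at least $r^2/8$ has one, for every curve and in every characteristic $p\geq 0$.

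As an application, Faltings' criterion for semistability holds with a finite list of prime to $p$ trivializable test bundles, although such bundles are far from dense in the moduli space. We also extend Raynaud's theorem on generalized Hasse--Witt invariants to local systems of any rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g_C\geq 2$ over an algebraically closed field of characteristic $p\geq 0$. How much of the moduli space of vector bundles on $C$ is visible from \'etale covers? For $p>0$ the \'etale trivializable bundles are dense in degree $0$ by work of Ducrohet and Mehta, see \cite{dm}. Density fails for covers of degree prime to $p$, and thus in characteristic $0$, see \cite{fun,gr}. Indeed, Weissmann proved in \cite[Theorem 5.2]{strat} that for $p\nmid N$ the closure $Z^{s,N}$ of the prime to $p$ trivializable stable bundles of rank $N$ has dimension $N(g_C-1)+1$, whereas the moduli space has dimension $N^2(g_C-1)+1$. In this paper we show that this small locus nevertheless detects semistability.

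By a theorem of Faltings, a vector bundle $E$ is semistable iff $E\otimes V$ has no cohomology for some vector bundle $V\neq 0$, see \cite{faltings}. If $E$ has integral slope and $V$ can be taken to be a line bundle, then $E$ is said to \emph{have a theta divisor}. Raynaud showed that semistable bundles of rank at most $2$ have this property, and he found counterexamples of higher rank on every curve of genus at least $2$, see \cite{ray}. They are the base points of the determinant linear system and have been studied extensively, see \cite{popa} and the survey \cite{beau}.

Our main result says that this failure never survives a large \'etale Galois cover. Put
\[
    \beta(r):=\binom{\lceil r/2\rceil}{2}\leq \frac{r^2-1}{8}.
\]

\begin{thmx}[Theorem \ref{theorem-main} (ii)]
\label{thmx-theta}
    Let $E$ be a semistable vector bundle on $C$ of rank $r$ and integral slope. Let $\pi:D\to C$ be any \'etale Galois cover of degree $N>\beta(r)$. Then $\pi^{\ast}E$ has a theta divisor.
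\end{thmx}

There is no condition on the Galois group, whose order may be divisible by $p$, and the cover need not be related to $E$. In rank at most $4$ every non-trivial \'etale Galois cover works. Over $\mathbb{C}$ it follows that the theta map, which in general is only a rational map, becomes a finite morphism on each such cover, see Corollary \ref{corollary-theta-map}.

Theorem \ref{thmx-theta} is a special case of a formula valid for all vector bundles.

\begin{thmx}[Theorem \ref{theorem-main} (i)]
\label{thmx-formula}
    Let $E$ be a vector bundle of rank $r$ on $C$ and $\pi:D\to C$ an \'etale Galois cover of degree $N$. Let $L$ be a general line bundle of degree $d$ on $D$. If $\gcd(N,d)>\beta(r)$, then
    \[
        h^0(D,\pi^{\ast}E\otimes L)=\max_{F\subseteq E}\chi(D,\pi^{\ast}F\otimes L).
    \]
\end{thmx}

Taking $L$ to be torsion and pushing it forward to $C$, we obtain the announced form of Faltings' criterion.

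\begin{thmx}[Theorem \ref{theorem-finite}]
\label{thmx-finite}
    Let $r\geq 1$ and let $\ell\neq p$ be a prime. There are finitely many stable vector bundles $V_1,\dots,V_t$ on $C$, all trivialized by one \'etale Galois cover whose group is a metabelian $\ell$-group, with the following property: A vector bundle $E$ of rank at most $r$ is semistable of slope $g_C-1$ iff $E\otimes V_i$ has no cohomology for some $i$.
\end{thmx}

In the same way, $Z^{s,N}$ lies on no generalized theta divisor defined by a bundle of rank at most $\sqrt{8N}$, see Corollary \ref{corollary-closure}.

These results should be compared with what is known for unrestricted test bundles $V$. Their rank can be bounded quadratically in $r$ by Popa and Roth, see \cite{pr}, and linear bounds are the subject of the recent preprint \cite{linear}. There $V$ is general in its moduli space. A general bundle is the direct image of a line bundle under a ramified morphism, see \cite{bnr}, but by \cite{fun} not under a non-trivial prime to $p$ \'etale Galois cover. For $p>0$, combining \cite{faltings} and \cite{dm} gives an \'etale trivializable test bundle. As the density then relies on covers of degree divisible by $p$, this argument does not reach the prime to $p$ case or characteristic $0$.

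Our last result concerns $p>0$. Raynaud proved that the bundle $B$ of locally exact differentials has a theta divisor, see \cite[Th\'eor\`eme 4.1.1]{ray}. Hence most characters of the fundamental group have maximal generalized Hasse--Witt invariant, a fact which is central to Tamagawa's anabelian results, see \cite{tam}. Raynaud also found representations of higher rank for which the corresponding twist of $B$ has no theta divisor, see \cite{ray2}. This obstruction disappears on large Galois covers as well.

\begin{thmx}[Theorem \ref{theorem-hasse-witt}]
\label{thmx-hasse-witt}
    Let $p>0$ and let $\rho:\pi_1(C)\to\GL_r(\overline{\mathbb{F}}_p)$ be a continuous representation with finite image. Let $D\to C$ be an \'etale Galois cover of degree greater than $\beta((p-1)r)$. Then, for $m$ prime to $p$, all but a proportion $O(1/m)$ of the characters $\psi:\pi_1(D)\to\mu_m(\overline{\mathbb{F}}_p)$ satisfy
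    \[
        \dim H^1_{\text{\rm\'et}}(D,\rho\otimes\psi)=r(g_D-1).
    \]
\end{thmx}

To prove Theorem \ref{thmx-formula} we consider the difference of its two sides, the \emph{defect}. It is at most $\beta(r)$, whatever the genus of $D$. This is shown by comparing general twists in consecutive degrees, in the spirit of \cite[\S 1]{ray}. The main new point is that the defect is divisible by $\gcd(N,d)$. The reason is that the Galois group acts freely on $\Pic^1_D$, and that the Poincar\'e bundle turns a generic cohomology dimension into an Euler characteristic.

This divisibility is a coherent analogue of the integrality of ranks over group rings of torsion-free virtually abelian groups, see \cite{fs,klm}. Playing divisibility against a bound also occurs in the invariant theory of matrices, see \cite{iqs,dmak}, and Theorem \ref{thmx-theta} is reminiscent of Kielak's virtual fibring theorem \cite{kielak}. None of these results is used below.

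We proceed as follows. Section \ref{section-bounded} bounds the defect, and Section \ref{section-divisible} proves the divisibility. They are combined in Section \ref{section-theta}. The applications to prime to $p$ trivializable bundles and to Hasse--Witt invariants occupy the last two sections.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic $p\geq 0$. Curves are smooth, projective and connected, and $g_X$ is the genus of a curve $X$. Throughout, $C$ is a curve with $g_C\geq 2$.

A \emph{cover} is a finite \'etale morphism of curves. A vector bundle is \emph{prime to $p$ trivializable} if it becomes trivial on a Galois cover whose degree is not divisible by $p$. A vector bundle is semistable iff its pullback to a cover is, see \cite[Lemma 3.2.2]{hl}.

For a vector bundle $W$ on a curve $X$ and $d\in\mathbb{Z}$ we set
\[
    h^i_W(d):=\min\{h^i(X,W\otimes L)\mid L\in\Pic^d_X\}.
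\]
By semicontinuity the minimum is attained on a dense open subset. If $\mu(W)$ is an integer, then $W$ has a theta divisor iff $h^0_W(g_X-1-\mu(W))=0$. We use the convention $\gcd(N,0)=N$.

\section{The defect is bounded}
\label{section-bounded}

In this section $X$ is a curve of genus $g\geq 1$ and $W$ is a vector bundle of rank $r$ on $X$. We compare the number of sections of a general twist of $W$ with the lower bound given by Riemann--Roch.

\begin{definition}
    For $d\in\mathbb{Z}$ put
    \[
        \chi^+_W(d):=\max_{F\subseteq W}\big(\chi(F)+d\rk(F)\big),
    \]
    where $F$ runs through the subsheaves of $W$, including $0$. The \emph{defect} of $W$ in degree $d$ is $\delta_W(d):=h^0_W(d)-\chi^+_W(d)$.
\end{definition}

The defect is non-negative as $h^0(W\otimes L)\geq h^0(F\otimes L)\geq\chi(F\otimes L)$.

For a line bundle $L$ let $S(L)\subseteq W$ be the saturation of the image of
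\[
    H^0(W\otimes L)\otimes L^{-1}\to W.
\]
Note that $S(L)\subseteq S(L(x))$ for all $x\in X$. Over the open subset of $\Pic^d_X$ where $h^0(W\otimes L)=h^0_W(d)$, the spaces $H^0(W\otimes L)$ form a vector bundle. Thus, the evaluation map $H^0(W\otimes L)\to (W\otimes L)_{\mid x}$ has a constant rank $s(d)$ for general $(L,x)\in\Pic^d_X\times X$. We fix a dense open $U_d\subseteq\Pic^d_X$ on which $h^0(W\otimes L)=h^0_W(d)$ and $\rk S(L)=s(d)$.

\begin{lemma}
\label{lemma-growth}
    For $d\in\mathbb{Z}$ the following hold:
    \begin{enumerate}[(i)]
        \item $h^0_W(d)-h^0_W(d-1)=s(d)$ and $h^1_W(d-1)-h^1_W(d)=r-s(d)$.
        \item $s(d)\leq s(d+1)$.
        \item If $W$ is semistable and $0<s(d)<r$, then $s(d)<s(d+1)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (i): For general $(L,x)\in \Pic^d_X\times X$ we have $L\in U_d$ and $L(-x)\in U_{d-1}$, and evaluation at $x$ has rank $s(d)$. Its kernel is $H^0(W\otimes L(-x))$. This gives the first equation, and the second follows by Riemann--Roch.

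    (ii): Use $S(L)\subseteq S(L(x))$ for general $(L,x)$.

    (iii): Suppose that $s(d)=s(d+1)=s$ with $0<s<r$. If $L\in U_d$ and $L(x)\in U_{d+1}$, then $S(L)\subseteq S(L(x))$ are saturated subsheaves of equal rank. Hence,
    \begin{equation}
    \label{equation-constant}
        S(L)=S(L(x)).
    \end{equation}

    We claim that $S(L)$ is independent of the general $L\in\Pic^d_X$. Choose a general point $(M,x_1,y_1,\dots,x_g,y_g)$ of $\Pic^d_X\times X^{2g}$ and put
    \[
        M_j:=M\Big(\sum_{i=1}^{j}(x_i-y_i)\Big),\quad 0\leq j\leq g.
    \]
    Then all $M_j$ lie in $U_d$, and $M_{j-1}(x_j)=M_j(y_j)$ lies in $U_{d+1}$ for $j\geq 1$. By \eqref{equation-constant} we get $S(M_g)=S(M)$. Now fix $M$ such that this holds on a dense open subset of $X^{2g}$. The morphism $X^{2g}\to\Pic^d_X$ given by $M_g$ is surjective. Thus, $S(L)=S:=S(M)$ for general $L\in\Pic^d_X$, as claimed.

    Fix such an $L\in U_d$. For general $x$ we have $L(x)\in U_{d+1}$ and $S(L(x))=S$. All sections of $W\otimes L$ and of $W\otimes L(x)$ therefore come from $S$, and (i) yields
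    \[
        h^0(S\otimes L(x))-h^0(S\otimes L)=s=\chi(S\otimes L(x))-\chi(S\otimes L).
    \]
    So $h^1(S\otimes L(x))=h^1(S\otimes L)$. By Serre duality, every section of $\omega_X\otimes S^{\vee}\otimes L^{-1}$ vanishes at the general point $x$. We conclude that $h^1(S\otimes L)=0$ and
    \[
        \chi(S\otimes L)=h^0(W\otimes L)>0.
    \]
    Semistability of $W$ now gives
    \[
        \chi(W\otimes L)\geq\frac{r}{s}\,\chi(S\otimes L)>h^0(W\otimes L),
    \]
    which is absurd.
\end{proof}

\begin{lemma}
\label{lemma-bounded}
    Let $W_1,\dots,W_n$ be the semistable quotients of the Harder--Narasimhan filtration of $W$. Then for $d\in\mathbb{Z}$ the following hold:
    \begin{enumerate}[(i)]
        \item $\chi^+_W(d)=\sum_{i=1}^n\max\{0,\chi(W_i)+d\rk(W_i)\}$. The maximum defining $\chi^+_W(d)$ is attained by a step of the Harder--Narasimhan filtration.
        \item $0\leq\delta_W(d)\leq\beta(r)$.
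    \end{enumerate}
\end{lemma}

\begin{proof}
    (i): A subsheaf $F\subseteq W$ inherits a filtration with quotients $F_i\subseteq W_i$. As $W_i$ is semistable, we have
    \[
        \chi(F_i)+d\rk(F_i)\leq\max\{0,\chi(W_i)+d\rk(W_i)\}.
    \]
    Equality holds for all $i$ if $F$ is the step of the filtration formed by the $W_i$ of slope greater than $g-1-d$.

    (ii): Assume first that $W$ is semistable. Then (i) shows that
    \[
        \delta_W(d)=\min\{h^0_W(d),h^1_W(d)\},
    \]
    and we may assume that both numbers are positive. By Lemma \ref{lemma-growth} (i) we have
    \[
        h^0_W(d)=\sum_{e\leq d}s(e)\quad\text{and}\quad h^1_W(d)=\sum_{e>d}(r-s(e)).
    \]
    As $s$ is non-decreasing, $a:=s(d)$ and $b:=r-s(d+1)$ are positive. In particular $0<s(d)<r$, and Lemma \ref{lemma-growth} (iii) gives $a+b\leq r-1$. The same lemma shows that in each of the two sums the non-zero terms are pairwise distinct. Hence,
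    \[
        h^0_W(d)\leq\binom{a+1}{2}\quad\text{and}\quad h^1_W(d)\leq\binom{b+1}{2}.
    \]
    Since $\min\{a,b\}\leq\lfloor (r-1)/2\rfloor=\lceil r/2\rceil-1$, we obtain $\delta_W(d)\leq\beta(r)$.

    For arbitrary $W$ we have $h^0_W(d)\leq\sum_i h^0_{W_i}(d)$. Together with (i) this gives
    \[
        \delta_W(d)\leq\sum_{i=1}^n\delta_{W_i}(d)\leq\sum_{i=1}^n\beta(\rk W_i)\leq\beta(r).
    \]
    The last step holds because $r\mapsto\lfloor (r-1)/2\rfloor$ and $a\mapsto\binom{a+1}{2}$ are non-decreasing and superadditive.
\end{proof}

As $\beta(2)=0$, this recovers Raynaud's theorem in rank $2$.

\section{The defect is divisible}
\label{section-divisible}

We first prove a divisibility statement on abelian varieties. We then apply it to $\Pic^1_D$ for a Galois cover $D\to C$. The group action below is not required to respect the origin.

\begin{theorem}
\label{theorem-abelian}
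    Let $G$ be a finite group acting freely on the variety underlying an abelian variety $A$. Let $\cF$ be a $G$-linearized coherent sheaf on $A$ and $i\geq 0$. Then for general $\alpha\in\Pic^0_A$ the number $h^i(A,\cF\otimes\alpha)$ is divisible by $\#G$.
\end{theorem}

\begin{proof}
    Put $n:=\dim(A)$, $\hat{A}:=\Pic^0_A$ and $Z:=A\times\hat{A}$. Denote the projections by $u:Z\to A$ and $q:Z\to\hat{A}$, and let $\cP$ be the normalized Poincar\'e bundle. Define
    \[
        R:=R^iq_{\ast}(u^{\ast}\cF\otimes\cP)\quad\text{and}\quad\cH:=q^{\ast}R\otimes\cP^{-1}.
    \]
    By cohomology and base change, $\rk(R)=h^i(A,\cF\otimes\alpha)$ for general $\alpha$.

    We claim that
    \begin{equation}
    \label{equation-euler}
        \chi(Z,\cH)=(-1)^n\rk(R).
    \end{equation}
    Indeed, $R^jq_{\ast}\cP$ vanishes for $j\neq n$ and is the skyscraper sheaf $k(0)$ for $j=n$, see \cite[\S 13]{av}. The same holds for $\cP^{-1}\cong(-1_A\times\mathrm{id})^{\ast}\cP$. As $q$ is flat, the projection formula gives
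    \[
        Rq_{\ast}\cH\cong R\otimes^{\mathbf{L}}k(0)[-n].
    \]
    A finite free resolution of the stalk of $R$ at $0$ shows that $R\otimes^{\mathbf{L}}k(0)$ has Euler characteristic $\rk(R)$. This proves \eqref{equation-euler}.

    An element $\sigma\in G$ acts on $\hat{A}$ by $\hat{\sigma}(\alpha):=(\sigma^{-1})^{\ast}\alpha$ and on $Z$ by $\tau_{\sigma}:=\sigma\times\hat{\sigma}$. The action on $Z$ is free since the one on $A$ is.

    Next we construct a $G$-linearization of $\cH$. The restriction of $\tau_{\sigma}^{\ast}\cP$ to $A\times\{\alpha\}$ is $\sigma^{\ast}\hat{\sigma}(\alpha)\cong\alpha$. By the seesaw theorem, $\hat{A}$ is covered by opens $U$ for which there is an isomorphism
    \[
        \varphi:\tau_{\sigma}^{\ast}\cP\to\cP\quad\text{over }A\times U.
    \]
    It is unique up to a unit on $U$. Together with the linearization of $\cF$, it induces isomorphisms
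    \[
        \hat{\sigma}^{\ast}R=R^iq_{\ast}(u^{\ast}\sigma^{\ast}\cF\otimes\tau_{\sigma}^{\ast}\cP)\to R
        \quad\text{and}\quad
        \tau_{\sigma}^{\ast}\cP^{-1}\to\cP^{-1}
    \]
    over $U$ and $A\times U$ respectively. Multiplying $\varphi$ by a unit $f$ multiplies the first map by $f$ and the second by $f^{-1}$. Thus, the resulting isomorphism $\tau_{\sigma}^{\ast}\cH\to\cH$ over $A\times U$ does not depend on $\varphi$, and these isomorphisms glue. For a product $\sigma\sigma'$ we may compute with the composite of local choices for $\sigma$ and $\sigma'$. The cocycle condition for $\cH$ therefore follows from the one for $\cF$.

    The quotient map $Z\to Z/G$ is a finite \'etale morphism of degree $\#G$ between smooth projective varieties, and $\cH$ descends to a coherent sheaf $\cH_0$ on $Z/G$. By Hirzebruch--Riemann--Roch,
    \[
        \chi(Z,\cH)=\#G\cdot\chi(Z/G,\cH_0).
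    \]
    We conclude by \eqref{equation-euler}.
\end{proof}

\begin{lemma}
\label{lemma-free}
    Let $D\to C$ be a Galois cover with group $G$, and let $M$ be a line bundle on $D$ fixed up to isomorphism by $\sigma\in G$. Then $M$ descends to $D/\langle\sigma\rangle$. In particular, $G$ acts freely on $\Pic^1_D$.
\end{lemma}

\begin{proof}
    Let $m$ be the order of $\sigma$. The $m$-fold composite of an isomorphism $\sigma^{\ast}M\to M$ is a non-zero scalar. Rescaling by an $m$-th root, we may assume that this scalar is $1$. We obtain a $\langle\sigma\rangle$-linearization, so $M$ descends along the \'etale morphism $D\to D/\langle\sigma\rangle$. It follows that $m\mid\deg(M)$, which for $\deg(M)=1$ forces $m=1$.
\end{proof}

\begin{lemma}
\label{lemma-divisible}
    Let $\pi:D\to C$ be a Galois cover of degree $N$ and $E$ a vector bundle on $C$. Then $h^0_{\pi^{\ast}E}(d)$ is divisible by $\gcd(N,d)$ for all $d\in\mathbb{Z}$.
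\end{lemma}

\begin{proof}
    Let $G$ be the Galois group. Consider first $d=0$. After choosing an origin, $A:=\Pic^1_D$ is an abelian variety, on which $G$ acts freely by Lemma \ref{lemma-free}. The Abel--Jacobi embedding
    \[
        a:D\to A,\quad x\mapsto\cO_D(x)
    \]
    is $G$-equivariant. Thus, $\cF:=a_{\ast}\pi^{\ast}E$ is $G$-linearized. Pullback $a^{\ast}:\Pic^0_A\to\Pic^0_D$ is an isomorphism, and
    \[
        H^0(A,\cF\otimes\alpha)=H^0(D,\pi^{\ast}E\otimes a^{\ast}\alpha).
    \]
    Hence, $N\mid h^0_{\pi^{\ast}E}(0)$ by Theorem \ref{theorem-abelian}.

    For arbitrary $d$ let $e$ be a prime power dividing $N$ and $d$. By Sylow's theorem $G$ has a subgroup $H$ of order $e$. Choose a line bundle of degree $d/e$ on $D/H$ and let $M$ be its pullback to $D$. Then $\pi^{\ast}E\otimes M$ is a pullback from $D/H$. The first case, applied to $D\to D/H$, shows that $e$ divides $h^0_{\pi^{\ast}E\otimes M}(0)=h^0_{\pi^{\ast}E}(d)$.
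\end{proof}

\section{Theta divisors on Galois covers}
\label{section-theta}

We are ready to prove the main result.

\begin{theorem}
\label{theorem-main}
    Let $\pi:D\to C$ be a Galois cover of degree $N$ and $E$ a vector bundle of rank $r$ on $C$. Then the following hold:
    \begin{enumerate}[(i)]
        \item If $\gcd(N,d)>\beta(r)$, then
        \[
            h^0_{\pi^{\ast}E}(d)=\max_{F\subseteq E}\big(N\chi(F)+d\rk(F)\big).
        \]
        \item Let $E$ be semistable, and let $b$ be the denominator of $\mu(E)$ in lowest terms. If $b\mid N$ and $N>b\beta(r)$, then $\pi^{\ast}E$ has a theta divisor.
    \end{enumerate}
\end{theorem}

\begin{proof}
    (i): Pullback along $\pi$ preserves semistability and multiplies slopes by $N$. Thus, the Harder--Narasimhan filtration of $\pi^{\ast}E$ is the pullback of that of $E$. As $\pi$ is \'etale, $\chi(\pi^{\ast}F)=N\chi(F)$ for $F\subseteq E$. By Lemma \ref{lemma-bounded} (i) we obtain
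    \[
        \chi^+_{\pi^{\ast}E}(d)=\max_{F\subseteq E}\big(N\chi(F)+d\rk(F)\big).
    \]
    This number is divisible by $\gcd(N,d)$. By Lemma \ref{lemma-divisible} so is $h^0_{\pi^{\ast}E}(d)$, and hence so is $\delta_{\pi^{\ast}E}(d)$. On the other hand, Lemma \ref{lemma-bounded} (ii) gives
    \[
        0\leq\delta_{\pi^{\ast}E}(d)\leq\beta(r)<\gcd(N,d).
    \]
    Therefore, the defect vanishes.

    (ii): The integer
    \[
        d:=g_D-1-\mu(\pi^{\ast}E)=N(g_C-1-\mu(E))
    \]
    is divisible by $N/b$. Thus, $\gcd(N,d)>\beta(r)$ and (i) applies. For $0\neq F\subseteq E$ we have
    \[
        N\chi(F)+d\rk(F)=N\rk(F)(\mu(F)-\mu(E))\leq 0.
    \]
    We conclude that $h^0_{\pi^{\ast}E}(d)=0$.
\end{proof}

Denote by $SU_X(r)$ the moduli space of semistable vector bundles of rank $r$ and trivial determinant on a curve $X$, and by $\Theta_X\subseteq\Pic^{g_X-1}_X$ the canonical theta divisor.

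\begin{corollary}
\label{corollary-theta-map}
    Let $k=\mathbb{C}$ and let $\pi:D\to C$ be a Galois cover of degree greater than $\beta(r)$. Then
    \[
        SU_C(r)\to|r\Theta_D|,\quad E\mapsto\{L\in\Pic^{g_D-1}_D\mid H^0(\pi^{\ast}E\otimes L)\neq 0\}
    \]
    is a finite morphism.
\end{corollary}

\begin{proof}
    The theta map $SU_D(r)\dashrightarrow|r\Theta_D|$ is the rational map defined by the ample determinant line bundle, and its base locus consists of the bundles without a theta divisor, see \cite{bnr} and \cite[\S 1]{beau}. By Theorem \ref{theorem-main} (ii), the image of $\pi^{\ast}:SU_C(r)\to SU_D(r)$ avoids the base locus. The morphism $\pi^{\ast}$ is finite by \cite[Theorem 4.2]{fun}. Thus, the composite is a morphism of projective varieties under which $\cO(1)$ pulls back to an ample line bundle, and so it is finite.
\end{proof}

\begin{remark}
    Let $k=\mathbb{C}$. No cover works for all ranks. Indeed, let $\pi:D\to C$ be Galois with group $G$. By \cite{ray} there is a semistable bundle $W$ of slope $g_D-1$ on $D$ without a theta divisor. Then $\pi_{\ast}W$ is semistable of slope $g_C-1$, and $\pi^{\ast}\pi_{\ast}W\cong\bigoplus_{\sigma\in G}\sigma^{\ast}W$ has no theta divisor. Moreover, Raynaud's bundle of rank $4$ in genus $2$ shows that the condition $N>\beta(4)=1$ cannot be weakened.

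    We do not know whether $\beta(r)$ can be replaced by a linear function of $r$, nor whether Theorem \ref{thmx-theta} extends to covers which are not Galois.
\end{remark}

\section{Prime to p trivializable test bundles}

For a cover $\pi:D\to C$ the projection formula gives
\begin{equation}
\label{equation-projection}
    H^i(C,E\otimes\pi_{\ast}L)=H^i(D,\pi^{\ast}E\otimes L).
\end{equation}
So Theorem \ref{theorem-main} produces test bundles of the form $\pi_{\ast}L$. To choose $L$ among finitely many torsion line bundles we use a count of the kind found in \cite{ray} and \cite{tam}. Put $c(g):=3^{g-1}g!$.

\begin{lemma}
\label{lemma-torsion}
    Let $X$ be a curve of genus $g\geq 2$. Let $W$ be a vector bundle of rank $r$ and slope $g-1$ on $X$ which has a theta divisor. Let $m\geq 1$ be prime to $p$. Then at most $rc(g)m^{2g-2}$ line bundles $L\in\Pic^0_X[m]$ satisfy $H^0(W\otimes L)\neq 0$.
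\end{lemma}

\begin{proof}
    The line bundles $L\in\Pic^0_X$ with $H^0(W\otimes L)\neq 0$ form the support of an effective divisor $\Delta$ numerically equivalent to $r\Theta$, where $\Theta$ is the principal polarization, see \cite[\S 1.8]{ray}. As multiplication by $m$ is \'etale, the multiplicity of the cycle $[m]_{\ast}\Delta$ at $0$ is the sum of the multiplicities of $\Delta$ at the $m$-torsion points. It is bounded by the degree of this cycle with respect to the very ample class $3\Theta$, which is
    \[
        \Delta\cdot([m]^{\ast}3\Theta)^{g-1}=r\,3^{g-1}m^{2g-2}\,\Theta^g=rc(g)m^{2g-2}.\qedhere
    \]
\end{proof}

\begin{lemma}
\label{lemma-cyclic}
    Let $\pi:D\to C$ be a Galois cover with cyclic group $G$ of order $N$. Let $m\geq 1$, and assume that $N$ and $m$ are prime to $p$. Then the following hold:
    \begin{enumerate}[(i)]
        \item There is a Galois cover of $C$ with metabelian group of order $Nm^{2g_D}$ which trivializes $\pi_{\ast}L$ for all $L\in\Pic^0_D[m]$.
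        \item For each subgroup $H\subseteq G$ of prime order, the pullback of $\Pic^0_{D/H}$ is a proper abelian subvariety of $\Pic^0_D$. If $L\in\Pic^0_D$ lies in none of them, then $\pi_{\ast}L$ is stable.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (i): Take the maximal abelian cover of $D$ of exponent dividing $m$. It has degree $m^{2g_D}$ over $D$ and is Galois over $C$, since it corresponds to a characteristic subgroup of $\pi_1(D)$. It trivializes each summand of $\pi^{\ast}\pi_{\ast}L\cong\bigoplus_{\sigma\in G}\sigma^{\ast}L$.

    (ii): We have $g_{D/H}<g_D$ by Riemann--Hurwitz. If $L$ lies in none of these subvarieties, then $\sigma^{\ast}L\ncong L$ for all $\sigma\neq 1$ by Lemma \ref{lemma-free}. In this case $\pi_{\ast}L$ is stable, see \cite[Lemma 3.3 (i)]{strat}.
\end{proof}

Recall that $C$ has a cyclic cover of every degree $N$ prime to $p$, given by a line bundle of order $N$.

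\begin{theorem}
\label{theorem-finite}
    Let $r\geq 1$ and let $\ell\neq p$ be a prime. Let $\pi:D\to C$ be a cyclic cover whose degree $N>\beta(r)$ is a power of $\ell$. Let $m$ be a power of $\ell$ with $m^2>rc(g_D)+1$. Let $V_1,\dots,V_t$ be the stable bundles among the $\pi_{\ast}L$ for $L\in\Pic^0_D[m]$. Then the following hold:
    \begin{enumerate}[(i)]
        \item One Galois cover of $C$, whose group is a metabelian $\ell$-group, trivializes all $V_i$.
        \item A vector bundle $E\neq 0$ of rank at most $r$ is semistable of slope $g_C-1$ iff
        \[
            H^0(E\otimes V_i)=H^1(E\otimes V_i)=0\quad\text{for some }i.
        \]
    \end{enumerate}
\end{theorem}

\begin{proof}
    (i): This is Lemma \ref{lemma-cyclic} (i).

    (ii): The $V_i$ have degree $0$. Thus, $\chi(F\otimes V_i)=N\chi(F)$ for every vector bundle $F$. If $E\otimes V_i$ has no cohomology, we find $\chi(E)=0$ and $\chi(F)\leq 0$ for all $F\subseteq E$. So $E$ is semistable of slope $g_C-1$.

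    Conversely, let $E$ be semistable of slope $g_C-1$. Then $\pi^{\ast}E$ has a theta divisor by Theorem \ref{theorem-main} (ii). By Lemma \ref{lemma-torsion}, at most $rc(g_D)m^{2g_D-2}$ of the $m^{2g_D}$ elements $L\in\Pic^0_D[m]$ have $H^0(\pi^{\ast}E\otimes L)\neq 0$. The Galois group has at most one subgroup of prime order. By Lemma \ref{lemma-cyclic} (ii), at most $m^{2g_D-2}$ of these elements have a direct image which is not stable. By the choice of $m$ some $L$ avoids both conditions. We conclude by \eqref{equation-projection} and $\chi(\pi^{\ast}E\otimes L)=0$.
\end{proof}

The same argument computes the instability of any bundle, and it shows how little the closure $Z^{s,N}$ is constrained by theta functions.

\begin{corollary}
\label{corollary-closure}
    Let $E$ be a vector bundle of rank $r$ on $C$, and let $N>\beta(r)$ be prime to $p$. Then the following hold:
    \begin{enumerate}[(i)]
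        \item As $V$ runs through the non-zero prime to $p$ trivializable bundles, we have
        \[
            \min_V\frac{h^0(E\otimes V)}{\rk(V)}=\max_{F\subseteq E}\chi(F).
        \]
        The minimum is attained by a stable bundle of rank $N$.
        \item If $E$ is semistable of slope $g_C-1$, then $Z^{s,N}$ is not contained in the generalized theta divisor $\{V\mid H^0(E\otimes V)\neq 0\}$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    (i): Any such $V$ has degree $0$, so $h^0(E\otimes V)\geq\rk(V)\chi(F)$ for $F\subseteq E$. Let $\pi:D\to C$ be cyclic of degree $N$. By Theorem \ref{theorem-main} (i), \eqref{equation-projection} and Lemma \ref{lemma-cyclic} (ii), for $L$ in a dense open subset of $\Pic^0_D$ the bundle $\pi_{\ast}L$ is stable and
    \[
        h^0(E\otimes\pi_{\ast}L)=N\max_{F\subseteq E}\chi(F).
    \]
    This open subset contains a torsion point of order prime to $p$. Its direct image is prime to $p$ trivializable by Lemma \ref{lemma-cyclic} (i).

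    (ii): Here the maximum in (i) is $0$.
\end{proof}

\section{Hasse--Witt invariants}

In this section $p>0$, and we regard $\overline{\mathbb{F}}_p$ as a subfield of $k$. For a curve $X$ let $\Phi:X\to X$ be the absolute Frobenius and define $B_X$ by
\begin{equation}
\label{equation-B}
    0\to\cO_X\to\Phi_{\ast}\cO_X\to B_X\to 0.
\end{equation}
It is a vector bundle of rank $p-1$ with $\chi(B_X)=0$, and its formation commutes with pullback to covers. By \cite[Th\'eor\`eme 4.1.1]{ray} it has a theta divisor. In particular, $B_X$ is semistable.

A continuous representation $\rho:\pi_1(X)\to\GL_r(\mathbb{F}_q)$ with $q=p^f$ gives an \'etale trivializable bundle $E_{\rho}:=\rho\otimes_{\mathbb{F}_q}\cO_X$ together with an isomorphism $\Phi^{f\ast}E_{\rho}\cong E_{\rho}$. We recall how $B_X$ controls the \'etale cohomology of $\rho$.

\begin{lemma}
\label{lemma-hasse-witt}
    Assume that $H^0(E_{\rho})=0$. Then $\dim H^1_{\text{\rm\'et}}(X,\rho)\leq r(g_X-1)$. Equality holds if $H^0(B_X\otimes\Phi^{i\ast}E_{\rho})=0$ for $0\leq i<f$.
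\end{lemma}

\begin{proof}
    Let $\varphi$ be the $q$-linear endomorphism of $E_{\rho}$ induced by the $q$-th power map on $\cO_X$. The Artin--Schreier sequence
    \[
        0\to\rho\to E_{\rho}\xrightarrow{\varphi-1}E_{\rho}\to 0
    \]
    identifies $H^1_{\text{\'et}}(X,\rho)$ with the fixed vectors of $\varphi$ in $H^1(E_{\rho})$. These form an $\mathbb{F}_q$-vector space of dimension at most $h^1(E_{\rho})=r(g_X-1)$, with equality iff $\varphi$ is bijective on $H^1(E_{\rho})$.

    This map is the composite of the $p$-linear maps $H^1(\Phi^{i\ast}E_{\rho})\to H^1(\Phi^{(i+1)\ast}E_{\rho})$ for $0\leq i<f$. Tensoring \eqref{equation-B} with $\Phi^{i\ast}E_{\rho}$, we see that the $i$-th map is bijective if $B_X\otimes\Phi^{i\ast}E_{\rho}$ has no cohomology. As this bundle has Euler characteristic $0$, the vanishing of $H^0$ suffices.
\end{proof}

\begin{theorem}
\label{theorem-hasse-witt}
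    Let $\rho:\pi_1(C)\to\GL_r(\mathbb{F}_{p^f})$ be a continuous representation. Let $\pi:D\to C$ be a Galois cover of degree greater than $\beta((p-1)r)$, and let $m$ be prime to $p$. Then
    \[
        \dim H^1_{\text{\rm\'et}}(D,\rho\otimes\psi)=r(g_D-1)
    \]
    for all but at most $r+f(p-1)r\,c(g_D)\,m^{2g_D-1}$ of the $m^{2g_D}$ characters $\psi:\pi_1(D)\to\mu_m(\overline{\mathbb{F}}_p)$.
\end{theorem}

\begin{proof}
    Put $E_i:=\Phi^{i\ast}E_{\rho}$ for $i\geq 0$. On a cover $C'\to C$ trivializing $\rho$, the bundle $B_C\otimes E_i$ becomes $B_{C'}^{\oplus r}$. Thus, it is semistable of rank $(p-1)r$ and slope $g_C-1$. By Theorem \ref{theorem-main} (ii), its pullback $W_i:=B_D\otimes\pi^{\ast}E_i$ has a theta divisor.

    The characters $\psi$ correspond bijectively to the line bundles $L\in\Pic^0_D[m]$. Let $e\leq m$ be the order of $p$ modulo $m$. Then $\rho\otimes\psi$ is defined over $\mathbb{F}_{p^{fe}}$, and the $i$-th Frobenius pullback of its associated bundle is $\pi^{\ast}E_i\otimes L^{\otimes p^i}$. By Lemma \ref{lemma-hasse-witt} it suffices to discard those $L$ for which
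    \[
        H^0(\pi^{\ast}E_0\otimes L)\neq 0\quad\text{or}\quad H^0(W_i\otimes L^{\otimes p^i})\neq 0\text{ for some }0\leq i<fe.
    \]

    In the first case $L^{-1}$ is a Jordan--H\"older factor of the semistable degree $0$ bundle $\pi^{\ast}E_0$, which leaves at most $r$ possibilities. For the second case, note that multiplication by $p$ permutes $\Pic^0_D[m]$. By Lemma \ref{lemma-torsion}, each $i$ excludes at most $(p-1)r\,c(g_D)\,m^{2g_D-2}$ line bundles. As there are at most $fm$ values of $i$, the bound follows.
\end{proof}

\end{document}
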